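\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\begin{document}

\begin{center}
{\Large\bf Electric quadrupole decays of $B_c$ mesons\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the electric quadrupole ($E2$) decays of the $B_c$ mesons below
the $BD$ threshold, which are missing from current decay tables. We prove
inequalities, valid for any local confining potential, that determine the
$E2$ widths from dipole matrix elements and masses, or bound them from
masses alone. At leading order in the quark velocity the Buchm\"uller-Tye
potential gives $\Gamma(1D\to1S+\gamma)=33.2\pm1.3$ keV, which is 30\% of
the $E1$ width. This ratio is at least 20\% for every potential with the
quark masses and levels of either of two recent models. We also bound the
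effect of retardation to all orders and compare with relativistic models.
\end{abstract}

\section{INTRODUCTION\label{intro}}

Since CDF found the $B_c$ ground state \cite{CDF}, the LHC experiments have
observed the $2S$ doublet \cite{2S}, a structure due to the $1P$ states
\cite{LHCb}, and the $B_c^*$, which lies 64.5 MeV above the $B_c$
\cite{ATLAS}. The last two observations were made in the $B_c\gamma$ final
state. The next multiplet, $1D$, is expected near 7.0 GeV. It is too light
to decay into $BD$, so a search for it depends on knowing how it radiates.

Abd El-Hady, Spence and Vary \cite{ASV} obtained the radiative widths below
the $BD$ threshold from a Bethe-Salpeter model, taking the decays to be
electric dipole ($E1$) or magnetic dipole ($M1$). Other models, earlier
\cite{EQ94,EFG,GI} and later \cite{EQ19,Li19,Li23,KM}, use the same channels.
For the $1^3D_3$ state, Eichten and Quigg \cite{EQ19} list $1^3P_2+\gamma$ as
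the only radiative mode, and Refs.~\cite{Li19,Li23} give this mode a
branching fraction of about 100\%. The recent study \cite{KM} explicitly
neglects $E2$ radiation. The review \cite{GKLT} mentions it as a consequence
of tensor mixing, and Ref.~\cite{Rui} includes higher multipoles in the
$P\to S$ lines. We know of no earlier evaluation of the $E2$ lines
$1D\to1S$ and $2P\to1P$.

In $c\bar c$ and $b\bar b$ mesons these spin-conserving transitions are
forbidden by charge conjugation: the quadrupole moments of the quark and the
antiquark cancel. In the $B_c$ both constituents have positive charge. Their
quadrupole moments add, while their dipole moments partly cancel. Moreover,
the $1D\to1S$ photon has about 2.5 times the energy of the $1D\to1P$ photon,
and an $E2$ width grows as the fifth power of this energy.

Here we show that $1D\to1S+\gamma$ is one of the main decay modes of the $1D$
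states, and we do so without solving for any wave function. Our tools are
dipole sum rules \cite{BS}. Jackson \cite{Jackson} used them to bound $E1$
widths in charmonium, Bertlmann and Martin \cite{BM} used them to bound
quarkonium radii, and their off-diagonal form is familiar in nonlinear optics
\cite{Kuzyk}. We combine them into two-sided bounds on quadrupole matrix
elements.

Section~\ref{model} describes the model and its inputs and derives the basic
inequality. Section~\ref{rad} gives the $E2$ widths and compares them with
published $E1$ widths. Section~\ref{sum} summarizes the results and their
limitations.

\section{MODEL AND SPECTROSCOPY\label{model}}

We describe the spin-averaged levels $E_{nL}$ by the radial Hamiltonians
\begin{equation}
H_L=-\frac{1}{2\mu}\frac{d^2}{dr^2}+\frac{L(L+1)}{2\mu r^2}+V(r),
\qquad \mu=\frac{m_bm_c}{m_b+m_c}.
\label{H}
\end{equation}
The potential is continuous for $r>0$, is no more singular than $1/r$ at the
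origin, and tends to $+\infty$ at large $r$. It is otherwise arbitrary. Each
$H_L$ then has a complete set of real, normalized, exponentially decreasing
eigenfunctions $u_{nL}$. We take the nodeless ones ($n=1$) to be positive and
write $\me{f}{r^p}{i}=\int_0^\infty u_f\,r^p\,u_i\,dr$. At leading order in
the quark velocity $v$, all members of a multiplet share one radial function.

We denote the level spacings by
\begin{equation}
\Delta_L=E_{1,L+1}-E_{1L},\qquad s_L=E_{2L}-E_{1,L+1},\qquad
\Delta=\Delta_0+\Delta_1=E_{1D}-E_{1S}.
\end{equation}
Table~\ref{input} gives three sets of inputs. EQ94 is the Buchm\"uller-Tye
calculation of Ref.~\cite{EQ94}, whose levels and matrix elements we take
from the comparison tables of Ref.~\cite{ASV}. EQ19 and Li19 are more recent
and have quite different charm quark masses. In both of them the $2D$ level
lies above the $1F$ level, so $s_0$, $s_1$ and $s_2$ are all positive.

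\begin{table}[htb]
\caption{\label{input}Quark masses and multiplet centroids (weights $2J+1$)
in GeV. Excitation energies are measured from the $1S$ centroid. The charges
$q_p$ are defined in Eq.~(\ref{q}).}
\begin{center}
\begin{tabular}{cccc}
\hline\hline
 & EQ94 \cite{EQ94} & EQ19 \cite{EQ19} & Li19 \cite{Li19}\\
\hline
$m_c$    & 1.48   & 1.84   & 1.483\\
$m_b$    & 4.88   & 5.18   & 4.852\\
$\mu$    & 1.1356 & 1.3577 & 1.1358\\
$q_1$    & 0.4340 & 0.4046 & 0.4326\\
$q_2$    & 0.4105 & 0.3859 & 0.4093\\
$q_4$    & 0.2321 & 0.1992 & 0.2304\\
\hline
$M(1S)$  & 6.319  & 6.316  & 6.312\\
$E_{1P}$ & 0.417  & 0.422  & 0.458\\
$E_{2S}$ & 0.569  & 0.574  & 0.573\\
$E_{1D}$ & 0.690  & 0.694  & 0.715\\
$E_{2P}$ & 0.823  & 0.827  & 0.834\\
$E_{1F}$ & --     & 0.913  & 0.919\\
$E_{3S}$ & 0.952  & --     & --\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Consider two levels $i$ and $f$ and a partial wave $K$ with
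$|K-L_i|=|K-L_f|=1$. Write $a_n=\me{f}{r}{nK}$, $b_n=\me{nK}{r}{i}$ and
$\bar E=(E_i+E_f)/2$. Then
\begin{align}
\sum_n a_nb_n&=\me{f}{r^2}{i},\label{closure}\\
\sum_n (E_{nK}-\bar E)\,a_nb_n&=
\frac{2+2K(K+1)-L_i(L_i+1)-L_f(L_f+1)}{4\mu}\,\langle f|i\rangle .
\label{sr}
\end{align}
The first relation is completeness. For the second, the radial equation gives
\[
(H_K-E_i)(ru_i)=-\frac{u_i'}{\mu}+\frac{K(K+1)-L_i(L_i+1)}{2\mu r}\,u_i .
\]
We multiply by $ru_f$, integrate, average with the same expression for
$i\leftrightarrow f$, and use $\int r(u_iu_f)'dr=-\langle f|i\rangle$.

For $i=f$ the right side of Eq.~(\ref{sr}) has the Wigner-Kirkwood values
\cite{BS}
\begin{equation}
\sigma_i=\frac{2L_i+3}{2\mu}\quad(K=L_i+1),\qquad
\sigma_i=-\frac{2L_i-1}{2\mu}\quad(K=L_i-1).
\label{WK}
\end{equation}
For $i\ne f$ it vanishes. Indeed, the numerator is zero if $|L_i-L_f|=2$, and
the overlap is zero if $L_i=L_f$.

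We can now state the basic inequality. Let $i\neq f$, and suppose that $a_n$
and $b_n$ are known for $n\le N$. The parts of the sum rules (\ref{WK}) that
these states leave over are
\begin{equation}
R_f=\sigma_f-\sum_{n\le N}(E_{nK}-E_f)\,a_n^2,\qquad
R_i=\sigma_i-\sum_{n\le N}(E_{nK}-E_i)\,b_n^2 .
\label{R}
\end{equation}
Let $E_*$ satisfy $\max(E_i,E_f)<E_*\le E_{N+1,K}$, and put
$g=\sqrt{(E_*-E_i)(E_*-E_f)}$. Then, for every $\lambda$ with
$|\lambda-E_*|\le g$,
\begin{equation}
\Big|\,(\lambda-\bar E)\me{f}{r^2}{i}
-\sum_{n\le N}(\lambda-E_{nK})\,a_nb_n\Big|\le\sqrt{R_fR_i}\,.
\label{main}
\end{equation}

To prove it, we multiply Eq.~(\ref{closure}) by $\lambda-\bar E$ and subtract
Eq.~(\ref{sr}). This shows that the expression between the bars equals
$\sum_{n>N}(\lambda-E_{nK})a_nb_n$. Now the function
\[
(x-E_i)(x-E_f)-(x-\lambda)^2
\]
is linear in $x$ and is non-negative at $x=E_*$. Its slope $2(\lambda-\bar E)$
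is also non-negative, because $g\le E_*-\bar E$. Hence
$|E_{nK}-\lambda|\le\sqrt{(E_{nK}-E_f)(E_{nK}-E_i)}$ for all $n>N$. By the
Cauchy-Schwarz inequality, the square of the sum is at most
\[
\sum_{n>N}(E_{nK}-E_f)\,a_n^2\ \sum_{n>N}(E_{nK}-E_i)\,b_n^2=R_fR_i ,
\]
which is Eq.~(\ref{main}). The inequality is useful because the lowest states
nearly exhaust the dipole sum rules, so that its right side is small.

We also need upper bounds on radial moments. For an eigenfunction $u$ of $H_L$
with energy $E$, integration by parts gives
\begin{equation}
\me{r^pu}{H_K-E}{r^pu}=\frac{p^2+K(K+1)-L(L+1)}{2\mu}\,
\langle r^{2p-2}\rangle
\label{form}
\end{equation}
for any $K$ and $p\ge1$. Since $H_K\ge E_{1K}$, we obtain bounds of the
Bertlmann-Martin type \cite{BM},
\begin{equation}
\langle r^2\rangle_{1L}\le\frac{2L+3}{2\mu\Delta_L},\qquad
\langle r^{2p}\rangle_{1S}\le\frac{p^2+6}{2\mu\Delta}\,
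\langle r^{2p-2}\rangle_{1S}.
\label{mom}
\end{equation}
These imply
\begin{equation}
\me{1S}{r^2}{1D}^2\le\frac{15}{2\mu^2\Delta_0\Delta},\qquad
\me{1P}{r^2}{2P}^2\le\frac{5}{\mu^2\Delta_1(E_{2P}-E_{1P})}.
\label{upper}
\end{equation}
The first follows from $\me{1S}{r^2}{1D}^2\le\langle r^4\rangle_{1S}$. For the
second we take $u=u_{1P}$, $K=1$ and $p=2$ in Eq.~(\ref{form}) and keep only
the $2P$ term in the spectral sum on the left.

\section{RADIATIVE DECAYS\label{rad}}

Relative to the center of mass, the $c$ quark and the $\bar b$ antiquark sit
at $\xi_c{\bf r}$ and $\xi_{\bar b}{\bf r}$. The electric multipole of order
$p$ is therefore weighted by
\begin{equation}
q_p=e_c\,\xi_c^{\,p}+e_{\bar b}\,\xi_{\bar b}^{\,p},\qquad
\xi_c=\frac{m_b}{m_b+m_c},\qquad \xi_{\bar b}=-\frac{m_c}{m_b+m_c},
\label{q}
\end{equation}
with $e_c=2/3$ and $e_{\bar b}=1/3$. The usual mean charge of the $E1$
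transitions is $q_1$. For a quark and its own antiquark $q_2=0$, whereas
Table~\ref{input} shows that $q_2\simeq q_1$ in the $B_c$.

With this charge, the standard $E2$ width \cite{Sobelman} reads
\begin{equation}
\Gamma_{E2}(i\to f+\gamma)=\frac{\alpha\,q_2^2}{15}\,\omega^5\,
|\me{f}{r^2}{i}|^2\,S_{fi},
\label{E2}
\end{equation}
where $\omega=(M_i^2-M_f^2)/2M_i$, the total spin $S$ is conserved, and
\begin{equation}
S_{fi}=(2J_f+1)(2L_f+1)(2L_i+1)
\begin{pmatrix}L_f&2&L_i\\0&0&0\end{pmatrix}^{2}
\begin{Bmatrix}L_f&J_f&S\\J_i&L_i&2\end{Bmatrix}^{2}.
\end{equation}
The sum of $S_{fi}$ over $J_f$ is $1/5$ for $D\to S$ and $2/5$ for $P\to P$,
whatever the initial state. A mixed $2^-$ state decays to $B_c\gamma$ through
its singlet component and to $B_c^*\gamma$ through its triplet component. If
fine and hyperfine splittings are neglected, every $1D$ state has
\begin{equation}
\Gamma_{E2}=\frac{\alpha q_2^2}{75}\,\omega^5\me{1S}{r^2}{1D}^2,\qquad
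\Gamma_{E1}=\frac{8\alpha q_1^2}{15}\,\omega'^{\,3}\me{1P}{r}{1D}^2,
\label{widths}
\end{equation}
where $\omega'$ is the $1D\to1P$ photon energy. We define
${\cal R}=\Gamma_{E2}/\Gamma_{E1}$. For orientation, a harmonic oscillator
without recoil has ${\cal R}=\frac65(q_2/q_1)^2\Delta_0/\mu$. The ratio is of
order $v^2$, with a coefficient near one.

We first evaluate the widths for EQ94. The magnitudes of its dipole matrix
elements, in GeV$^{-1}$, are
\begin{center}
\begin{tabular}{c|ccc}
 & $1S$ & $2S$ & $1D$\\ \hline
$1P$ & 1.714 & 2.247 & 2.805\\
$2P$ & 0.304 & 2.792 & 2.455
\end{tabular}
\end{center}
In Eq.~(\ref{main}) we take $f=1S$, $i=1D$, $K=1$, $N=2$ and
$\lambda=E_*=E_{2P}$. The $2P$ term then drops out of the sum, so that no
relative sign is needed:
\begin{equation}
\left|\me{1S}{r^2}{1D}-\frac{E_{2P}-E_{1P}}{E_{2P}-\bar E}\,
\me{1S}{r}{1P}\me{1P}{r}{1D}\right|\le\frac{\sqrt{R_fR_i}}{E_{2P}-\bar E}.
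\label{SD}
\end{equation}
Equation~(\ref{R}) gives, in GeV$^{-1}$,
\[
R_f=1.3209-1.2251-0.0761=0.020,\qquad R_i=-1.3209+2.1480-0.8016=0.025 .
\]
The matrix element is thus $(0.406/0.478)(1.714)(2.805)=4.08$ GeV$^{-2}$, to
within $0.05$ GeV$^{-2}$. We widen this to $0.08$ GeV$^{-2}$ to cover the
rounding of the published inputs. With $\omega=656$ MeV and $\omega'=268$ MeV,
\begin{equation}
\Gamma_{E2}(1D\to1S+\gamma)=33.2\pm1.3\ {\rm keV},\qquad
{\cal R}=0.300\pm0.012 .
\label{result}
\end{equation}
These intervals enclose the leading-order values for this potential. They do
not include model uncertainty. The upper part of Table~\ref{lines} gives the
individual lines, with the photon energies of the split levels.

For $2P\to1P$ we take $K=0$, $N=2$, $E_*=E_{3S}$ and
$\lambda=E_*+g=1.215$ GeV. Now $R_f=0.017$ GeV$^{-1}$ and
$R_i=1.616$ GeV$^{-1}$. The least favorable relative sign in Eq.~(\ref{main})
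gives
\[
|\me{1P}{r^2}{2P}|\ge\frac{4.051-0.633-0.167}{0.595}\ {\rm GeV}^{-2}
=5.46\ {\rm GeV}^{-2},
\]
and Eq.~(\ref{upper}) gives the upper limit $5.92$ GeV$^{-2}$. Allowing for
rounding, the range is $5.3$ to $6.0$ GeV$^{-2}$. With $\omega=394$ MeV,
\begin{equation}
\Gamma_{E2}(2P\to1P+\gamma)=10.0\pm1.3\ {\rm keV}.
\end{equation}
For comparison, the $E1$ widths of $2^3P_0$ and $2^3P_2$ in this model are 70
and 121 keV. The other $E2$ lines below threshold are $1D\to2S$ and the
transitions within a multiplet. Their factor $\omega^5$ is at least a thousand
times smaller than that of $1D\to1S$, and we do not consider them further.

\begin{table}[htb]
\caption{\label{lines}$E2$ widths of the $1D$ states (This work) beside the
summed $E1$ widths of the same state as published for each model. The EQ94
entries follow from Eq.~(\ref{SD}). The others are estimates from two terms
of Eq.~(\ref{closure}). For the EQ94 $1^1D_2$ state, Eq.~(\ref{widths}) gives
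an $E1$ width of 111 keV instead of the tabulated 92.5 keV.}
\begin{center}
\begin{tabular}{llcccc}
\hline\hline
Model & Transition & $\omega$ & $\me{f}{r^2}{i}$ & $\Gamma_{E2}$ (keV)
& $\sum\Gamma_{E1}$ (keV)\\
 & & (MeV) & (GeV$^{-2}$) & This work & Published\\
\hline
EQ94 \cite{EQ94} & $1^3D_3\to1^3S_1$ & 636 & $4.08\pm0.08$ & $28.4\pm1.2$ & 98.7\\
 & $1^3D_2\to1^3S_1$ & 643 & $4.08\pm0.08$ & $29.9\pm1.2$ & 113.6\\
 & $1^3D_1\to1^3S_1$ & 643 & $4.08\pm0.08$ & $29.9\pm1.2$ & 140.6\\
 & $1^1D_2\to1^1S_0$ & 705 & $4.08\pm0.08$ & $47.7\pm1.9$ & 92.5\\
\hline
Godfrey \cite{GI} & $1^3D_3\to1^3S_1$ & 672 & 2.91 & 18 & 78\\
 & $1^3D_1\to1^3S_1$ & 656 & 2.97 & 17 & 89\\
\hline
ASV \cite{ASV} & $1^3D_3\to1^3S_1$ & 562 & 3.44 & 11 & 18.7\\
 & $1^3D_1\to1^3S_1$ & 522 & 3.52 & 8 & 55.5\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

A large $1D\to1S$ width is not peculiar to one potential. It is forced by the
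spectrum, as we now show. Assume $s_0,s_1,s_2>0$ and define
\[
B_L=2\mu\,\me{1L}{r}{1,L+1}^2,\qquad C=2\mu\,\me{1S}{r^2}{1D}.
\]
From the level spacings alone we form
\begin{gather}
B_2^-=\frac{5}{\Delta_2},\qquad
B_1^-=\frac{3+s_1B_2^-}{\Delta_1+s_1},\qquad
B_0^-=\frac{1+s_0B_1^-}{\Delta_0+s_0},\label{B}\\
\rho=\frac12\sqrt{\frac{\Delta_0\Delta_1s_0}{\Delta_0+s_0}}\,
\left|\frac{2}{s_0}+\frac{3}{\Delta_0}-\frac{3}{\Delta_1}\right|,\qquad
\lambda=E_{2P}+\sqrt{s_1(s_1+\Delta)},\\
C_-=\frac{(\lambda-E_{1P})\sqrt{B_0^-B_1^-}-\rho}{\lambda-\bar E},\qquad
C_+=\sqrt{\frac{30}{\Delta_0\Delta}},
\end{gather}
where $\bar E=(E_{1S}+E_{1D})/2$. If $C_->0$, every potential with these
spacings satisfies
\begin{equation}
C_-\le C\le C_+,\qquad
\frac{\kappa\,C_-^2}{B_1^-}\le{\cal R}\le\frac{\kappa\,C_+^2}{B_1^-},\qquad
\kappa=\frac{q_2^2\,\omega^5}{80\,\mu\,q_1^2\,\omega'^{\,3}}.
\label{massonly}
\end{equation}

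For the proof we apply the second sum rule in Eq.~(\ref{WK}) to the level
$(1,L+1)$. Every state $(n,L)$ with $n\ge2$ lies at least $s_L$ above this
level, so that
\[
\Delta_LB_L-(2L+1)\ \ge\ s_L\left(2\mu\langle r^2\rangle_{1,L+1}-B_L\right).
\]
By completeness, $2\mu\langle r^2\rangle_{1,L+1}$ is at least $B_L$, and it is
also at least $B_{L+1}$. We use the first fact for $L=2$ and the second for
$L=1$ and $L=0$. This gives $B_L\ge B_L^-$ for $L=0,1,2$, and in particular
$B_0\ge(1+s_0B_1)/(\Delta_0+s_0)$.

Next we use Eq.~(\ref{main}) with $K=1$, $N=1$, $E_*=E_{2P}$ and
$\lambda=E_*+g$:
\begin{equation}
(\lambda-\bar E)\,C\ \ge\ (\lambda-E_{1P})\sqrt{B_0B_1}
-\sqrt{(3-\Delta_0B_0)(\Delta_1B_1-3)}.
\label{N1}
\end{equation}
Both factors under the last root are non-negative. The bound on $B_0$ in
terms of $B_1$ then gives
\[
(3-\Delta_0B_0)(\Delta_1B_1-3)\le
\frac{\Delta_0\Delta_1s_0}{\Delta_0+s_0}
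\left(\frac{2}{s_0}+\frac{3}{\Delta_0}-B_1\right)
\left(B_1-\frac{3}{\Delta_1}\right)\le\rho^2,
\]
where the last step takes the maximum of the quadratic in $B_1$. Once the root
in Eq.~(\ref{N1}) is replaced by $\rho$, the resulting lower bounds on $C$ and
on $C/\sqrt{B_1}$ both increase with $B_0$ and $B_1$. We may therefore insert
$B_0^-$ and $B_1^-$. Since ${\cal R}=\kappa C^2/B_1$, this proves the lower
limits in Eq.~(\ref{massonly}). The upper limits follow from
Eq.~(\ref{upper}) and $B_1\ge B_1^-$.

Table~\ref{bounds} evaluates these bounds for the EQ19 and Li19 inputs. In
both cases ${\cal R}\ge0.20$. For the $1^3D_3$ state of Ref.~\cite{EQ19},
$\omega=648$ MeV and the $E2$ width lies between 12 and 23 keV. Adding this to
the published total width of 87.2 keV gives
\begin{equation}
12\%\le{\cal B}(1^3D_3\to B_c^*+\gamma)\le21\%,
\label{BR}
\end{equation}
comparable to the fraction for the $\pi\pi$ mode listed there. For the Li19
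inputs, the $E1$ cascade carries at most 81\% of the spin-averaged radiative
width, instead of nearly all of it.

\begin{table}[htb]
\caption{\label{bounds}Bounds on $1D\to1S+\gamma$ for all potentials with the
quark masses and levels of Table~\ref{input}. The last two rows follow from
Eq.~(\ref{F}) and also require $V$ to be non-decreasing.}
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & EQ19 & Li19\\
\hline
$B_2^-,\ B_1^-,\ B_0^-$ (GeV$^{-1}$) & 22.83,\ 14.90,\ 5.689 & 24.50,\ 15.73,\ 4.903\\
$\rho$ & 0.805 & 0.943\\
$\lambda$ (GeV) & 1.159 & 1.149\\
$C_-,\ C_+$ (GeV$^{-1}$) & 7.36,\ 10.13 & 6.47,\ 9.58\\
$\omega,\ \omega'$ (MeV) & 659.6,\ 266.7 & 678.6,\ 252.3\\
$\kappa$ (GeV) & 0.0551 & 0.0883\\
\hline
$\Gamma_{E2}$ (keV) & 13.3 -- 25.2 & 19.0 -- 41.7\\
${\cal R}=\Gamma_{E2}/\Gamma_{E1}$ & 0.20 -- 0.38 & 0.23 -- 0.52\\
\hline
$F$ & $\ge0.83$ & $\ge0.76$\\
$\Gamma$ with full retardation (keV) & $\ge9$ & $\ge11$\\
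\hline\hline
\end{tabular}
\end{center}
\end{table}

Since $\omega r$ is of order one for this transition, one may ask whether
retardation removes the effect. It does not. Assume now that $V$ is
non-decreasing, and keep the full one-photon operator of the Pauli theory,
\begin{equation}
{\cal J}=\sum_{a=c,\bar b}e_a\,e^{-i\xi_a{\bf k}\cdot{\bf r}}
\left[\frac{\xi_a}{\mu}\,\boldsymbol{\epsilon}\cdot{\bf p}
-\frac{i}{2m_a}\,\boldsymbol{\sigma}_a\cdot
({\bf k}\times\boldsymbol{\epsilon})\right].
\end{equation}
The width is
\[
\Gamma=\frac{\alpha\omega}{2\pi}\Big(1-\frac{\omega}{M_i}\Big)
\int d\Omega\sum_{\boldsymbol{\epsilon}}|\me{f}{{\cal J}}{i}|^2 .
\]
We average it over the degenerate $1D$ multiplet and sum over the $1S$
states. To all orders in $\omega r$, it obeys
\begin{equation}
\Gamma\ge F^2\,\Gamma_{E2},\qquad
1\ge F\ge1-\frac{q_4}{q_2}\,\frac{\omega^2}{28\mu\Delta}
\left(7+\frac{\sqrt{330}}{2}\,\frac{C_+}{C}\right),
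\label{F}
\end{equation}
where $F$ is the form factor defined in Eq.~(\ref{amp}) below.

To derive this, note first that the interference between the two terms of
${\cal J}$ is proportional to ${\rm Tr}\,\boldsymbol{\sigma}_a=0$. The spin
term can thus only add to the width, and we drop it. In the orbital term,
$\boldsymbol{\epsilon}\cdot{\bf p}$ commutes with the exponential and may act
on the $1S$ state. For ${\bf k}$ along $z$ and $\boldsymbol{\epsilon}$ along
$x$, only the $D$ state with angular factor $\sqrt{15/4\pi}\,xz/r^2$
contributes. Using $\int_{-1}^1t(1-t^2)e^{-iyt}dt=-4i\,j_2(y)/y$, we find the
amplitude
\begin{equation}
-\frac{\omega}{\sqrt{15}\,\mu}\sum_ae_a\xi_a^2\int w(r)\,
\phi(\xi_a\omega r)\,dr\ \equiv\
-\frac{\omega\,q_2F}{\sqrt{15}\,\mu}\int w\,dr ,
\label{amp}
\end{equation}
where
\[
w=-r^2\Big(\frac{u_{1S}}{r}\Big)'u_{1D},\qquad
\phi(y)=\frac{15j_2(y)}{y^2}=\frac{15}{16}\int_{-1}^1(1-t^2)^2\cos(yt)\,dt .
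\]
The function $r^2(u_{1S}/r)'$ vanishes at $r=0$ and at infinity. Its derivative
$2\mu(V-E_{1S})\,ru_{1S}$ changes sign once, from negative to positive.
Therefore $w\ge0$. The integral representation gives
$1-y^2/14\le\phi(y)\le1$. As both charges are positive,
\begin{equation}
1\ge F\ge1-\frac{q_4}{q_2}\,\frac{\omega^2}{14}\,
\frac{\int wr^2dr}{\int w\,dr}.
\label{F1}
\end{equation}

The moments of $w$ follow by projecting $(H_2-E_{1S})(r^pu_{1S})$ on $u_{1D}$:
\[
2\mu\Delta\me{1S}{r^p}{1D}=[6-p(p+1)]\me{1S}{r^{p-2}}{1D}
+2p\int wr^{p-2}dr .
\]
For $p=2$ this gives $\int w\,dr=\Delta C/4$. The orbital width is then
$F^2\Gamma_{E2}$ multiplied by the recoil factor
\[
\frac{\Delta^2}{\omega^2}\Big(1-\frac{\omega}{M_i}\Big)
=1+\frac{\Delta^2}{(M_i+M_f)^2}\simeq1.003 .
\]
This proves the first part of Eq.~(\ref{F}) and confirms the normalization of
Eq.~(\ref{widths}). For $p=4$ we obtain
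\[
\frac{\int wr^2dr}{\int w\,dr}=\frac{7}{2\mu\Delta}
+\frac{\mu\,\me{1S}{r^4}{1D}}{C}.
\]
Finally, Eq.~(\ref{mom}) with $p=2,3,4$ gives
\[
\me{1S}{r^4}{1D}\le\langle r^8\rangle_{1S}^{1/2}
\le\frac{\sqrt{330}\,C_+}{4\mu^2\Delta}.
\]
Inserting these two relations in Eq.~(\ref{F1}) completes the proof of
Eq.~(\ref{F}).

For EQ94 we find $F\ge0.80$ and $\Gamma\ge20$ keV. The results for the other
inputs, obtained with $C\ge C_-$, are in Table~\ref{bounds}. In all three
cases retardation lowers the amplitude by less than a quarter.

The relativistic models of Refs.~\cite{ASV,GI} are not of the form (\ref{H}),
so our inequalities do not apply to them. Completeness, however, does not
depend on the form of the Hamiltonian. We estimate their $E2$ matrix elements
by keeping the $1^3P_2$ and $2^3P_2$ terms of Eq.~(\ref{closure}). For
$1^3D_3\to1^3S_1$ this gives, in GeV$^{-2}$,
\[
1.421\times2.383-0.2308\times2.072=2.91\quad\mbox{(Ref.~\cite{GI})},
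\]
\[
1.613\times2.404-0.194\times2.249=3.44\quad\mbox{(Ref.~\cite{ASV})}.
\]
Reference~\cite{ASV} lists only magnitudes. We have adopted the relative sign
of Ref.~\cite{GI}, which gives the smaller result.

We have no bound on the truncation error here, but there is a check. For
$1^3D_1\to1^3S_1$ the sum can be run over the $^3P_0$, the $^3P_1$ or the
$^3P_2$ states. With the matrix elements of Ref.~\cite{GI}, the first terms
are 3.105, 3.273 and 3.398 GeV$^{-2}$, while the two-term sums are 2.965, 2.964
and 2.967 GeV$^{-2}$.

The resulting widths are in the lower part of Table~\ref{lines}. They are
smaller than those of EQ94, as are the $E1$ widths. The new channel raises the
radiative width of $1^3D_3$ by about 23\% in Ref.~\cite{GI} and by about 60\%
in Ref.~\cite{ASV}. The same estimate for the singlet line of Ref.~\cite{GI}
gives only 2.44 GeV$^{-2}$. Spin-dependent distortion of the wave functions can
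thus offset the larger photon energy of that line.

Experimentally, the $E2$ mode lets a $1D$ state be reconstructed from a $B_c$
and a single hard photon, where the $E1$ cascade needs two. For
$M(1D)\simeq7.01$ GeV, the $2^-$ states give peaks near
$M(B_c\gamma)-M(B_c)=0.74$ GeV. The decays through the $B_c^*$, with its soft
photon lost, appear near 0.67 GeV. Both lie well above the $1P$ structure at
0.43 to 0.48 GeV \cite{LHCb}. The $D$ waves are expected to supply about 2\% of
$B_c$ production (see \cite{GI}), against a measured 20\% for the $1P$ states
\cite{LHCb}. Before efficiencies, the signal should therefore be 1 to 2\% of the
$1P$ signal, and larger data samples will be needed to see it.

\section{SUMMARY\label{sum}}

The dipole channels do not exhaust the radiative decays of the $B_c$ mesons
below the $BD$ threshold. Equation~(\ref{main}) determines the missing $E2$
matrix elements from dipole matrix elements and masses, with a proved
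remainder. For the Buchm\"uller-Tye potential it gives leading-order widths of
$33.2\pm1.3$ keV for $1D\to1S+\gamma$ and $10.0\pm1.3$ keV for
$2P\to1P+\gamma$. Equation~(\ref{massonly}) needs only masses. For the inputs of
Refs.~\cite{EQ19,Li19} it shows that no local potential can make the $E2$ width
of the $1D$ multiplet smaller than one fifth of its $E1$ width.
Equation~(\ref{F}) shows that the channel survives retardation.

The inequalities are exact within the Hamiltonian (\ref{H}). They do not
include relativistic corrections to the wave functions and currents, which are
of relative order $v^2$, or the coupling to open-flavor channels. The spread in
Table~\ref{lines} indicates how much the absolute widths depend on the model.
The $1D$, $2P$ and $1F$ masses that we used are still predictions. When they
are measured or computed on the lattice, they can be inserted directly in
Eq.~(\ref{massonly}).

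\end{document}
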